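\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ud}{\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The Adaptive Metropolis Algorithm Can Collapse]
{The Adaptive Metropolis Algorithm Can Collapse Without the Covariance Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Adaptive Metropolis (AM) algorithm is a random-walk Metropolis sampler whose proposal covariance $S_n$ is estimated from the past of the chain. Haario, Saksman and Tamminen proved a strong law of large numbers for every bounded target density with bounded support, provided that a term $\epsilon I$ is added to $S_n$. Vihola asked whether $S_n$ can collapse when this term is left out. This article shows that it can. In every dimension $d\ge3$ there is a continuous density on the unit ball, positive inside the ball except at one point, with the following property. For every scaling of the proposal and every initial state, there is a positive probability that $S_n\to0$ and the chain converges to the point where the density vanishes. The probability can be made arbitrarily close to one, even if the chain is started from the target distribution. Collapse also occurs for a smooth, everywhere positive density with sub-Gaussian tails. In both cases the law of large numbers fails.
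\end{abstract}

\maketitle

\section{Introduction}

The Adaptive Metropolis (AM) algorithm \cite{hst} is the prototype of adaptive Markov chain Monte Carlo (MCMC). It is a Gaussian random-walk Metropolis sampler that learns its proposal covariance from its own output. Given a target density $\pi$ on $\R^d$ and a scaling $\theta>0$, one iteration consists of three steps.
\begin{enumerate}[({A}1)]
\item Draw a standard Gaussian vector $W_{n+1}$ and propose $Y_{n+1}=X_n+\theta S_n^{1/2}W_{n+1}$.
\item Put $X_{n+1}=Y_{n+1}$ with probability $\min\{1,\pi(Y_{n+1})/\pi(X_n)\}$, and put $X_{n+1}=X_n$ otherwise.
\item Update the running estimate $S_{n+1}$ of the covariance of $X_1,\dots,X_{n+1}$.
\end{enumerate}
Haario, Saksman and Tamminen \cite{hst} proved that the ergodic averages of bounded functions converge almost surely to their $\pi$-expectations whenever $\pi$ is bounded and has bounded support. Their algorithm has one safeguard: it uses $S_n+\epsilon I$ in (A1), with a fixed $\epsilon>0$.

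The later theory covers many targets with unbounded support, but it keeps this safeguard or introduces another one. The usual alternatives are reprojections \cite{am}, explicit bounds on the eigenvalues \cite{rr07,lv}, and a fixed component in the proposal \cite{rr09,brr}. For the version with $\epsilon I$, see \cite{sv,fmp}. Convergence of adaptive samplers has also been deduced from bounds on the chain or on the adaptation; see for instance \cite{craiu,chotard}.

Vihola \cite{vihola} asked whether the covariance can collapse if no safeguard is used. He showed that $S_n$ grows rapidly when the target is flat. He also showed that $S_n$ stays away from zero when $d=1$ and $\log\pi$ is uniformly continuous, and deduced a strong law for the Laplace distribution. These results supported the belief that the algorithm stabilises itself in general. To our knowledge, no example of collapse has been published.

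This article answers the question affirmatively in every dimension $d\ge3$, within the class of targets considered in \cite{hst}. The term $\epsilon I$ is therefore more than a technical convenience: the theorem of \cite{hst} is false without it.

It is well known that adaptation can destroy ergodicity. In the examples of \cite{rr07,lrr}, however, the adaptation rule is designed to fail. The closest of them to ours is the adaptive Gibbs sampler of {\L}atuszy\'nski, Roberts and Rosenthal \cite{lrr}, which escapes along an infinite staircase. Our chain also follows a staircase, but the adaptation rule is the standard one, and only the target is at our disposal.

The obstacle to such a construction is reversibility. With a fixed proposal, a chain cannot be made to leave a heavy set and settle, with high probability, in a much lighter one. The way around this is the rapid growth of $S_n$, which in \cite{vihola} acts as the stabilising force. Suppose that the chain leaves a narrow spike of $\pi$ and enters a long and very light bridge. It crosses the bridge many times in a period that is negligible compared with $n$. This stretches the proposal along the bridge by a large factor $D$, and the peak of the proposal density drops by the same factor. The spike has become too small to be found again, although it is almost $D$ times heavier than the bridge. The chain is then handed to a new and lighter spike, where it waits for $S_n$ to shrink. The procedure is repeated for ever, using the coordinate directions in turn.

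A rough count explains the role of the dimension. Stretching all $d$ directions by $D$ allows the mass of the spikes to drop by about $D^d$. Since $S_n$ shrinks at the rate $1/n$, undoing the stretch multiplies the time by $D^2$. A spike that is first hit at time $n$ has volume of order $1/n$ relative to the proposal. The heights of the spikes thus change by about $D^{2-d}$ in each round, and they tend to zero when $d\ge3$.

Section \ref{sec:alg} defines the algorithm and collects elementary estimates. Section \ref{sec:collapse} states the results, constructs the targets and gives the proofs. A mixing estimate is deferred to Appendix \ref{sec:bridge}.

\section{The Algorithm}\label{sec:alg}

The target $\pi$ is a non-negative integrable function, which need not be normalised. We write $\pi(D)$ for its integral over a set $D$, and $|D|$ for the volume of $D$. An \emph{initial state} is a triple $(X_1,M_1,S_1)=(x_1,m_1,s_1)$ with $\pi(x_1)>0$, $m_1\in\R^d$ and $s_1$ positive definite. The \emph{unconstrained AM algorithm} consists of (A1), (A2) and the recursion
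\begin{equation}\label{eq:rec}
\begin{aligned}
M_{n+1}&=\tfrac{n}{n+1}M_n+\tfrac1{n+1}X_{n+1},\\
S_{n+1}&=\tfrac{n}{n+1}S_n+\tfrac1{n+1}(X_{n+1}-M_n)(X_{n+1}-M_n)^T.
\end{aligned}
\end{equation}
This is the algorithm of \cite[Sections 2 and 3]{vihola} with Gaussian proposals and the original weights $\eta_n=1/n$. The matrices $S_n$ are always positive definite, and the law of the process is equivariant under invertible affine maps. Let $\F_n$ be generated by the initial state and all random variables used up to time $n$.

For an integer $l$, let $e_l$ be the standard basis vector whose index is congruent to $l$ modulo $d$, and call $x^{(l)}=e_l^Tx$ the coordinate $l$ of $x$. Put $Z_1=m_1$ and $Z_i=X_i$ for $i\ge2$, and define
\begin{gather*}
\Sigma_n=nS_n,\qquad \|z\|_n=(z^T\Sigma_n^{-1}z)^{1/2},\qquad \bar q_n=(\det S_n)^{-1/2},\\
H_l(n,a)=e_l^Ts_1e_l+\sum_{i=1}^n\big(Z_i^{(l)}-a^{(l)}\big)^2 .
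\end{gather*}
The next lemma reduces the control of the matrix $S_n$ to that of the scalars $H_l$ and $\|e_l\|_n$.

\begin{lemma}\label{lem:basic}
The following hold for all $n\ge1$.
\begin{enumerate}[(a)]
\item $\|z\|_{n+1}\le\|z\|_n$ for every $z\in\R^d$.
\item $e_l^T\Sigma_ne_l\le2H_l(n,a)$ for every $a\in\R^d$.
\item If $I,I'\subset\{1,\dots,n\}$ are disjoint and non-empty, there are $i\in I$ and $j\in I'$ with $\|Z_i-Z_j\|_n^2\le dn/(\#I\,\#I')$.
\item $n^{d/2}\prod_{l=1}^d(e_l^T\Sigma_ne_l)^{-1/2}\le\bar q_n\le n^{d/2}\prod_{l=1}^d\|e_l\|_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Sigma_{n+1}-\Sigma_n=(X_{n+1}-M_n)(X_{n+1}-M_n)^T$, which gives (a). Since $M_n$ is the average of $Z_1,\dots,Z_n$, the matrix
\[
V_n=\sum_{i\le n}(Z_i-M_n)(Z_i-M_n)^T=\frac1n\sum_{i<j\le n}(Z_i-Z_j)(Z_i-Z_j)^T
\]
satisfies $V_{n+1}-V_n=\frac n{n+1}(\Sigma_{n+1}-\Sigma_n)$. Hence $V_n\preceq\Sigma_n\preceq s_1+2V_n$. The upper bound gives (b), because the mean minimises the sum of squared deviations. The lower bound gives $\sum_{i<j}\|Z_i-Z_j\|_n^2=n\tr(\Sigma_n^{-1}V_n)\le dn$, and (c) follows. Part (d) is Hadamard's inequality for $\Sigma_n$ and for $\Sigma_n^{-1}$.
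\end{proof}

Throughout, $C$ and $c$ are positive constants that depend only on $d$ and $\theta$ and may change from line to line. The proposal density at time $n$ is at most $C\bar q_n$. Therefore, for every Borel set $D$ that does not contain $X_n$,
\begin{equation}\label{eq:upper}
\P(X_{n+1}\in D\mid\F_n)\le C\bar q_n\min\Big\{|D|,\frac{\pi(D)}{\pi(X_n)}\Big\}.
\end{equation}
If $\pi$ is constant on $D$ and $n\|y-X_n\|_n^2\le1$ for all $y\in D$, then the proposal density is at least $c\bar q_n$ on $D$, and
\begin{equation}\label{eq:lower}
\P(X_{n+1}\in D\mid\F_n)\ge c\bar q_n\min\Big\{|D|,\frac{\pi(D)}{\pi(X_n)}\Big\}.
\end{equation}

\section{Collapse of the Unconstrained AM Algorithm}\label{sec:collapse}

\subsection{Overview of the Results}

Denote the open unit ball of $\R^d$ by $\mathbb B$. The main result concerns bounded targets with bounded support.

\begin{theorem}\label{thm:compact}
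Let $d\ge3$, $\theta_0>0$ and $\varepsilon>0$. There are a point $x_*\in\mathbb B$ and a continuous probability density $\pi$ on $\R^d$, infinitely differentiable off $x_*$ and with $\{\pi>0\}=\mathbb B\setminus\{x_*\}$, such that the unconstrained AM algorithm and the event
\[
\mathcal C=\{S_n\to0\ \text{and}\ X_n\to x_*\}
\]
have the following properties.
\begin{enumerate}[(a)]
\item $\P(\mathcal C)>0$ for every $\theta>0$ and every initial state.
\item $\P(\mathcal C)\ge1-\varepsilon$ if $\theta=\theta_0$, $X_1\sim\pi$, $M_1=X_1$ and $S_1=I$.
\end{enumerate}
\end{theorem}

Neither a zero of the density nor a lack of smoothness is needed for collapse.

\begin{theorem}\label{thm:smooth}
Let $d\ge3$, $\theta_0>0$ and $\varepsilon>0$. There is an infinitely differentiable, everywhere positive probability density $\pi$ on $\R^d$ with $\sup_x e^{|x|^2}\pi(x)<\infty$, such that \textup{(a)} and \textup{(b)} of Theorem \ref{thm:compact} hold for the event
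\[
\mathcal C=\{S_n\to0\ \text{and}\ |X_n|\to\infty\}.
\]
\end{theorem}

Both theorems are proved in Section \ref{sec:proofs}.

\begin{corollary}
For the targets of Theorems \ref{thm:compact} and \ref{thm:smooth}, the weak and strong laws of large numbers fail for some bounded function, whatever the scaling and the initial state. Moreover,
\[
\liminf_{n\to\infty}\ \sup_D|\P(X_n\in D)-\pi(D)|\ge\P(\mathcal C).
\]
\end{corollary}

\begin{proof}
Let $D$ be a small ball around $x_*$ in the first case, and the complement of a large ball in the second. Then $\pi(D)$ is as small as we like. On $\mathcal C$ the chain eventually stays in $D$, so the ergodic averages of the indicator of $D$ tend to one. Also $\liminf_n\P(X_n\in D)\ge\P(\mathcal C)$.
\end{proof}

\begin{remark}
The formulation in \cite{hst} uses the exact sample covariance $V_n/(n-1)$ after a non-adaptive initial phase. With $\epsilon=0$ it can degenerate trivially, because all initial proposals may be rejected. Part (a) holds for that formulation too, with the covariance non-singular at all times, provided that the initial phase has at least $d$ steps. The proof is the same with $V_n$ in place of $\Sigma_n$.
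\end{remark}

\begin{remark}
The targets are built for the purpose and have very narrow spikes, so the theorems do not suggest that collapse is common in practice. They show that a general convergence theorem must restrict the fine structure of $\pi$, in addition to its smoothness and its tails. We do not decide whether collapse is possible for $d\le2$, and we do not treat weights other than $1/n$.
\end{remark}

\subsection{Construction of the Target}\label{sec:target}

Fix $d\ge3$. Take $\lambda=1/d$ for Theorem \ref{thm:compact} and $\lambda=0$ for Theorem \ref{thm:smooth}, and set
\[
\kappa=1+\tfrac d2,\qquad\alpha=120,\qquad\beta=57d-6-d\lambda,\qquad\Delta=\kappa\beta+3d+6 .
\]
Then $\alpha$ and $\beta$ are integers, $\Delta>2\beta>2\alpha$, and
\begin{equation}\label{eq:exponents}
2\Delta=d(\alpha+\beta-2\lambda),\qquad \kappa\beta\ge(\kappa+\tfrac12)\alpha+9d+20 .
\end{equation}
Indeed, $\kappa(\beta-\alpha)\ge(1+\frac d2)(57d-127)\ge9d+80$ for $d\ge3$. The numerical values have no significance beyond these relations.

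The chain will pass through stages $k=k_0,k_0+1,\dots$, where $k_0$ is large. Define the scales
\begin{gather*}
n_k=(k!)^{\alpha+\beta},\qquad t_k=k^{-3}n_k,\qquad L_k=k^{-1}(k!)^{-\lambda},\\
G_k=n_kL_k^2,\qquad R_k=n_k^{\kappa}(G_{k-d+1}G_{k-d+2}\cdots G_k)^{-1/2}.
\end{gather*}
Stage $k$ lasts from time $t_k$ to time $t_{k+1}$. During it, the chain advances by $L_k$ in the direction $e_k$, and $e_k^T\Sigma_ne_k$ grows from roughly $G_{k-d}$ to roughly $G_k$. The number $R_k$ is roughly the value of $n\bar q_n$ just after this growth.

We write $f\asymp g$ if $cg\le f\le Cg$. The symbol $k^{O(1)}$ denotes a quantity that lies between $k^{-j}$ and $k^j$ for large $k$, with $j$ depending only on $d$. All estimates below are for $k$ larger than a threshold that depends only on $d$ and $\theta$. Note that $n_k$ grows faster than every power of $k$, while $\log n_k\le Ck\log k$. By \eqref{eq:exponents},
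\begin{equation}\label{eq:ratios}
\frac{G_{k+1}}{G_k}\asymp k^{2\Delta/d},\qquad
\frac{R_{k+1}}{R_k}\asymp k^{\kappa\alpha-3d-6},\qquad
R_k=k^{O(1)}n_kL_k^{-d}.
\end{equation}
Next, put
\[
\delta_k=k^{-\alpha/2-2},\quad y_k=k^{-2-\Delta+\Delta/d}L_k,\quad N_k=\lceil k^{\Delta+2}\rceil,\quad r_k=\frac{(1-\delta_k)L_k}{2N_k}.
\]
Then
\begin{equation}\label{eq:widths}
y_k\asymp k^{-2}(G_{k+1-d}/n_k)^{1/2},\qquad r_k\asymp k^{-2}(G_{k-d}/n_k)^{1/2}.
\end{equation}
The corners of the staircase are $a_{k_0}=0$ and $a_{k+1}=a_k+L_ke_k$. Let also $a_k'=a_{k+1}-\delta_kL_ke_k$. A \emph{cube below $z$} is a set of the form $z+[-r,0]^d$. Stage $k$ has three pieces.
\begin{itemize}
\item The \emph{spike} $A_k$ is the cube below $a_k$ of volume $k^{-3d-5}/R_k$.
\item The \emph{bridge} $B_k$ is the union of the cubes $B_{k,i}$, $0\le i\le N_k$, of side $r_k$ below the points $a_k-y_ke_{k+1}+2ir_ke_k$.
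\item The \emph{trap} $T_k$ is the cube below $a_k'$ of volume $k^{\alpha/2+2d+6}/R_k$.
\end{itemize}
The bridge thus runs parallel to the segment from $a_k$ to $a_k'$, at the small distance $y_k$. Let $E_k=A_k\cup B_k\cup T_k$ and $E=\bigcup_{k\ge k_0}E_k$.

Define a function $\pi_0$ on $E$, constant on each cube, by prescribing the masses $\pi_0(A_{k_0})=1$ and
\begin{equation}\label{eq:masses}
\begin{gathered}
\pi_0(B_k)=k^{-\kappa\beta}\pi_0(A_k),\qquad
\pi_0(T_k)=k^{\alpha/2+7d+15}\pi_0(B_k),\\
\pi_0(A_{k+1})=k^{5d+10}\pi_0(T_k).
\end{gathered}
\end{equation}
Each of the two end cubes $B_{k,0}$ and $B_{k,N_k}$ carries one third of the mass of the bridge. The other cubes share the last third equally. The only step at which the mass decreases is the step from the spike to the bridge.

\begin{lemma}\label{lem:geometry}
If $k_0$ is large enough, the following hold for all $k\ge k_0$.
\begin{enumerate}[(a)]
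\item The sides of $A_k$, $T_k$ and $A_{k+1}$ are $k^{O(1)}n_k^{-1/d}L_k$. Moreover, $|A_{k+1}|R_k\asymp k^{1-\kappa\alpha}$.
\item Points of $E_j$ with $j\le k$ are coordinatewise at most $a_k'$. Points of $E_j$ with $j>k$ are coordinatewise at least $a_{k+1}-\frac12\delta_kL_k(1,\dots,1)$. All the cubes are disjoint.
\item The values of $\pi_0$ on $B_k$ are smaller than those on $A_k$ and $T_k$. The value on $T_k$ is smaller than that on $A_{k+1}$.
\item $\pi_0(A_{k+1})\le\pi_0(A_k)/k$, and the value $h_k$ of $\pi_0$ on $A_k$ satisfies $h_{k+1}\le Ch_k/k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:ratios}. In particular, the sides of spikes and traps are much smaller than $r_k$, which is much smaller than $y_k$. Hence every point of $E_j$ lies coordinatewise between $a_j-2y_j(1,\dots,1)$ and $a_j'$. The sequences $a_j$ and $a_j'$ are coordinatewise non-decreasing, $y_j$ is decreasing, and $4y_{k+1}\le\delta_kL_k$. This gives (b); within one stage, the offset $y_k$ separates the bridge from the other two pieces.

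The values of $\pi_0$ are $k^{O(1)}\pi_0(A_k)L_k^{-d}$ on $B_k$, and $k^{O(1)}n_k\pi_0(A_k)L_k^{-d}$ on $A_k$ and $T_k$. Also, $A_{k+1}$ has larger mass and smaller volume than $T_k$. This gives (c). Finally, $\pi_0(A_{k+1})/\pi_0(A_k)=k^{-\kappa\beta+\alpha/2+12d+25}$ and $|A_k|/|A_{k+1}|\asymp k^{\kappa\alpha-3d-6}$. Therefore
\[
h_{k+1}/h_k\asymp k^{(\kappa+1/2)\alpha-\kappa\beta+9d+19},
\]
and (d) follows from \eqref{eq:exponents}.
\end{proof}

The target will agree with $\pi_0$ on $E$ and have very little mass near $E$ otherwise. Let $U_k$ be the closed ball with centre $a_k$ and radius $kL_k$, and put
\[
\varepsilon_k=k^{-2}t_{k+1}^{-\kappa}\min_{E_k\cup A_{k+1}}\pi_0 .
\]

\begin{assumption}\label{a:target}
$\pi=\pi_0$ on $E$, and $\pi(U_k\setminus E)\le\varepsilon_k$ for all $k\ge k_0$.
\end{assumption}

The chain is ready for stage $k$ on the event $\I_k\in\F_{t_k}$ that
\begin{enumerate}[({I}1)]
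\item $X_n\in A_k$ for all $t_k/2\le n\le t_k$,
\item $H_l(t_k,a_k)\le(9+k-l)G_l$ for all $k-d\le l<k$, and
\item $\|e_l\|_{t_k}^2\le2^{13}d\,l^3/G_l$ for all $k-d\le l<k$.
\end{enumerate}
The core of the proof is that this property reproduces itself, with a summable probability of failure.

\begin{proposition}\label{prop:stage}
Suppose Assumption \ref{a:target} holds, and let $k\ge k_0$ exceed a threshold depending only on $d$ and $\theta$. On $\I_k$, with conditional probability at least $1-Ck^{-2}$ given $\F_{t_k}$, the event $\I_{k+1}$ occurs and
\[
|X_n-a_k|\le2L_k,\qquad\tr S_n\le CL_k^2\qquad\text{for all }t_k\le n\le t_{k+1}.
\]
The constant $C$ depends neither on $k_0$ nor on the initial state.
\end{proposition}

The next two subsections prove this. In them, $k$ is fixed and large, $\I_k$ holds, and all probabilities are conditional on $\F_{t_k}$.

\subsection{One Stage: Behaviour of the Covariance}\label{sec:cov}

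The intended route of the chain is
\begin{equation}\label{eq:route}
A_k\ \to\ B_k\ \to\ T_k\ \to\ A_{k+1}.
\end{equation}
Let $\rho$ and $\sigma$ be the first times after $t_k$ at which the chain is in $B_k$ and in $T_k$, respectively. Let $v_n$ be the number of times $i\in(t_k,n]$ at which $X_i$ belongs to the far end of the route,
\[
F=B_{k,N_k}\cup T_k\cup A_{k+1}.
\]
Put $u=k^{-\alpha-10}$ and $J=2k^p$, where the integer $p=p(d)$ is chosen in Lemma \ref{lem:bridge}. We say that a \emph{fault} occurs at time $n\in(t_k,t_{k+1}]$ in each of the following cases.
\begin{enumerate}[({F}1)]
\item $|W_n|>k^{3/4}$.
\item $X_n$ belongs neither to the set in \eqref{eq:route} that contains $X_{n-1}$ nor to the next one.
\item A deadline is missed: $X_n\in A_k$ with $n\ge n_k$, or $X_n\in B_k$ with $n\ge\rho+un_k$, or $X_n\in T_k$ with $n\ge k^\alpha n_k$.
\item $n\ge\rho$ and $v_n<(n-\rho-kJ)/64$.
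\end{enumerate}
Let $\zeta$ be the time of the first fault, with $\zeta=t_{k+1}+1$ if there is none. Before $\zeta$ the chain follows \eqref{eq:route}. It spends at most $un_k$ steps on the bridge and is in $T_k\cup A_{k+1}$ from time $2n_k$ on.

Call a vector $\xi$ \emph{short} if $|\xi^{(k+1)}|\le2y_k$ and its other coordinates have modulus at most $3r_k$. The displacements from $A_k$ to $B_{k,0}$, between adjacent cubes of the bridge, and from $B_{k,N_k}$ to $T_k$ are short.

\begin{lemma}\label{lem:cov}
Let $t_k\le n<\zeta$.
\begin{enumerate}[(a)]
\item $H_l(n,a_k)=H_l(n,a_{k+1})\le(10+k-l)G_l$ for $k-d<l<k$.
\item $H_k(n,a_{k+1})\le10G_k$. Moreover, $H_k(n,a_k)\le CG_{k-d}$ if $n<\rho$, and $H_k(n,a_k)\le CuG_k$ if $n<\sigma$.
\item $\tr S_n\le CL_k^2$ and $|M_n-a_k|\le CL_k$.
\item If $n\le2n_k$, then $n\|\xi\|_n^2\le1$ for every short vector $\xi$.
\item If $n\ge2\rho$, then $\|e_k\|_n^2\le2^{13}d\,k^3/G_k$.
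\end{enumerate}
Furthermore, for every $x\ge1$,
\begin{equation}\label{eq:sumq}
\sum_{\rho\le n<\zeta,\ n\le xn_k}\bar q_n\le Ck^{3d/2}x^\kappa R_k .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:geometry}(a), $t_{k+1}$ times the squared side of $A_k$, $T_k$ or $A_{k+1}$ is $o(G_{k-d})$. The sizes of these cubes therefore contribute negligibly to the sums $H_l$.

(a) The points $a_k$, $a_k'$ and $a_{k+1}$ have the same coordinate $l$. The time on the bridge adds at most $un_k(2y_k)^2=o(G_{k+1-d})$ to $H_l$, by \eqref{eq:widths}. Now use (I2).

(b) By (I2), $H_k(t_k,a_{k+1})\le CG_{k-d}+2t_kL_k^2=o(G_k)$. The time in $A_k\cup B_k$ after $t_k$ adds at most $2n_k(2L_k)^2=8G_k$. The time in $T_k$ adds at most $k^\alpha n_k(2\delta_kL_k)^2=o(G_k)$. This proves the first bound. The other two follow from
\begin{equation}\label{eq:long}
H_k(n,a_k)\le CG_{k-d}+4\max\{0,n-\rho+1\}L_k^2
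\end{equation}
and $G_{k-d}\le uG_k$.

(c) By \eqref{eq:ratios}, $G_l\le t_kL_k^2$ for $k-d\le l<k$. So (a) and \eqref{eq:long} give $\sum_{l=1}^dH_l(n,a_k)\le CnL_k^2$. Apply Lemma \ref{lem:basic}(b) for $S_n$, and Jensen's inequality for $M_n$.

(d) By Lemma \ref{lem:basic}(a), the bounds (I3) remain valid at all later times. Together with \eqref{eq:widths} they give
\[
\sqrt n\,\|\xi\|_n\le Ck^{3/2}\sqrt{n_k}\,\big(y_kG_{k+1-d}^{-1/2}+r_kG_{k-d}^{-1/2}\big)\le Ck^{-1/2}.
\]

(e) Suppose first that $\rho+2kJ\le n\le2\rho$. Since there has been no fault, $v_n\ge(n-\rho)/128$. By (I1), the chain has been in $A_k$ at least $\rho/2\ge n/4$ times. Lemma \ref{lem:basic}(c) provides a point of $A_k$ and a point of $F$ whose difference $z$ satisfies $\|z\|_n^2\le4d/v_n$. We can write $z=\ell e_k+\xi$ with $\ell\ge L_k/2$ and $\xi$ short. By (d), $\|\xi\|_n^2\le1/n\le4d/v_n$. Hence $\ell^2\|e_k\|_n^2\le16d/v_n$, and so
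\begin{equation}\label{eq:stretch}
\|e_k\|_n^2\le\frac{2^{13}d}{(n-\rho)L_k^2}=\frac{2^{13}d\,n_k}{(n-\rho)G_k}.
\end{equation}
Taking $n=2\rho$ and using $\rho\ge t_k$ and monotonicity, we obtain (e).

To prove \eqref{eq:sumq}, combine the upper bound in Lemma \ref{lem:basic}(d) with (I3), \eqref{eq:stretch} and (e). This gives
\[
\bar q_n\le\frac{R_k}{n_k}\times
\begin{cases}
k^{O(1)},&\rho\le n<\rho+2kJ,\\
Ck^{3d/2}\big(n_k/(n-\rho)\big)^{1/2},&\rho+2kJ\le n\le2\rho,\\
Ck^{3d/2}(n/n_k)^{d/2},&n>2\rho.
\end{cases}
\]
The first range contributes $o(R_k)$, because $J$ is polynomial in $k$. The second contributes at most $Ck^{3d/2}R_k$, because $\rho\le n_k$. The third contributes at most $Ck^{3d/2}x^\kappa R_k$.
\end{proof}

The estimate \eqref{eq:sumq} is the key to the construction. Just before time $\rho$, the value of $n_k\bar q_n$ is close to $k^\Delta R_k$, up to a much smaller power of $k$. The stretching removes the factor $k^\Delta$ so quickly that it leaves no trace in the sum.

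\subsection{One Stage: Probability of a Fault}\label{sec:fault}

\begin{proof}[Proof of Proposition \ref{prop:stage}]
Suppose that there is no fault. Then the chain is in $A_{k+1}$ from time $k^\alpha n_k\le t_{k+1}/2$ to time $t_{k+1}$. Parts (a), (b) and (e) of Lemma \ref{lem:cov}, with the monotonicity of $\|e_l\|_n$, show that $\I_{k+1}$ holds. The bound on $S_n$ is Lemma \ref{lem:cov}(c), and the bound on $X_n$ is clear. It remains to show that, for each of the four types, the first fault is of that type with probability at most $Ck^{-2}$.

\medskip\noindent\emph{Type (F1).}
The probability is at most $Ct_{k+1}\exp(-k^{3/2}/4)\le Ck^{-2}$.

\medskip\noindent\emph{Type (F2).}
Consider a step from time $n<\zeta$ to time $n+1$ with $|W_{n+1}|\le k^{3/4}$. By Lemma \ref{lem:cov}(c), the proposal lies in $U_k$. By (I3), $\bar q_n\le n^{d/2}$. So \eqref{eq:upper} and Assumption \ref{a:target} bound the total probability of a move out of $E$ by $Ck^{-2}$.

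Several moves within $E$ are impossible. If $e_l^T\Sigma_ne_l\le CG$ for some number $G$, then the step in coordinate $l$ is at most $k(G/n)^{1/2}$. Lemmas \ref{lem:basic}(b) and \ref{lem:cov} provide such numbers $G$, and the gaps between the pieces can be read from the construction and Lemma \ref{lem:geometry}(b). In each case below, the step is smaller than the gap.
\begin{enumerate}[(1)]
\item \emph{From anywhere on the route to $E_j$ with $j<k$.} In coordinate $k-1$ the gap is at least $\delta_{k-1}L_{k-1}/2$, and the step is at most
\[
k(G_{k-1}/t_k)^{1/2}\le Ck^{5/2-(\alpha+\beta)/2}L_{k-1}.
\]
\item \emph{From $A_k$ to $T_k$, or from $A_k\cup B_k$ to $E_j$ with $j>k$.} In coordinate $k$ the gap is at least $\delta_kL_k/2$, and the step is at most $k(uG_k/t_k)^{1/2}=k^{-1/2}\delta_kL_k$.
\item \emph{From $T_k\cup A_{k+1}$ to $T_{k+1}$, or to $E_j$ with $j>k+1$.} In coordinate $k+1$ the gap is at least $L_{k+1}/2$, and the step is at most
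\[
k(G_{k+1-d}/t_k)^{1/2}\le Ck^{5/2+(\alpha+\beta)/2-\Delta}L_{k+1}.
\]
\item \emph{To $A_k$ when $n\ge k^3n_k$.} The chain is then in $T_k\cup A_{k+1}$. In coordinate $k$ the gap is at least $L_k/2$, and the step is at most $k^{-1/2}L_k$.
\item \emph{From $T_k$ to $B_k$ when $n\ge k^7n_k$.} In coordinate $k+1$ the gap is at least $y_k/2$, and the step is at most $Ck^{-1/2}y_k$, by \eqref{eq:widths}.
\item \emph{From $A_{k+1}$ to $B_k\cup T_k$ when $n\ge k^{\alpha+7}n_k$.} In coordinate $k$ the gap is at least $\delta_kL_k/2$, and the step is at most $k^{-1/2}\delta_kL_k$.
\end{enumerate}

Five kinds of forbidden move remain, all at times $n\ge\rho$. Each can occur only up to a time $xn_k$, determined by (4)--(6), by the deadline in $T_k$, or by the end of the stage. By \eqref{eq:upper}, the move has conditional probability at most $C\bar q_n\omega$ at each step. Here $\omega=|A_k|$ for a move to $A_k$, and $\omega=|D'|\pi_0(D)/\pi_0(D')$ for a move from a cube $D'$ to a set $D$. By \eqref{eq:sumq}, the total probability is at most $Ck^{3d/2}x^\kappa R_k\omega$. The values of $x$, and the values of $R_k\omega$ given by \eqref{eq:masses} and Lemma \ref{lem:geometry}(a), are as follows, up to constant factors.
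\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l}
\text{move}&x&R_k\omega\\\hline
B_k\cup T_k\cup A_{k+1}\to A_k&k^3&k^{-3d-5}\\
T_k\to B_k&k^7&k^{-5d-9}\\
A_{k+1}\to B_k\cup T_k&k^{\alpha+7}&k^{-\kappa\alpha-5d-9}\\
A_{k+1}\to B_{k+1}&k^{\alpha+\beta-3}&k^{1-\kappa\alpha-\kappa\beta}\\
T_k\to B_{k+1}&k^\alpha&k^{\alpha/2+7d+16-\kappa\beta}
\end{array}
\]
In each of the first four rows, $k^{3d/2}x^\kappa R_k\omega\asymp k^{-2}$. In the last row the exponent is $(\kappa+\frac12)\alpha-\kappa\beta+\frac{17}2d+16$, which is less than $-2$ by \eqref{eq:exponents}.

\medskip\noindent\emph{Type (F3).}
We use a standard fact. Suppose that a move has conditional probability at least $p_n$ at step $n$, where $p_n\ge0$ is adapted. Then the probability that the sum of the $p_n$ reaches $s$ without the move occurring is at most $e^{-s}$. Indeed, the exponential of this sum, multiplied by the indicator that the move has not occurred, is a supermartingale. It therefore suffices to show that the sum is at least $ck$ whenever the first fault is a missed deadline. We apply \eqref{eq:lower}, with lower bounds on $\bar q_n$ from Lemma \ref{lem:basic}(b),(d) and Lemma \ref{lem:cov}(a),(b).

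\emph{Leaving $A_k$.} For $n_k/2\le n<n_k$ with $X_n\in A_k$,
\[
\bar q_n\ge cn^{d/2}(G_{k-d}\cdots G_{k-1})^{-1/2}\ge ck^\Delta R_k/n_k .
\]
The displacement to $B_{k,0}$ is short. By Lemmas \ref{lem:cov}(d) and \ref{lem:geometry}(c), the chain moves there with probability at least
\[
c\bar q_n|A_k|k^{-\kappa\beta}\ge ck^{\Delta-\kappa\beta-3d-5}/n_k=ck/n_k .
\]
The sum over these times is at least $ck$.

\emph{Leaving $B_k$.} While the chain is on the bridge, $\bar q_n\ge ck^{-3d/2}u^{-1/2}R_k/n_k$. From $B_{k,N_k}$ the displacement to $T_k$ is short, so the chain moves to $T_k$ with probability at least $c\bar q_n|T_k|$. If the first fault is the missed deadline, then (F4) has not occurred earlier, and the chain has been in $B_{k,N_k}$ at least $un_k/128$ times. The sum is therefore at least
\[
ck^{-3d/2}u^{1/2}R_k|T_k|=ck^{1+d/2}.
\]

\emph{Leaving $T_k$.} Let $k^\alpha n_k/2\le n<k^\alpha n_k$ and $X_n\in T_k$. Then $\bar q_n\ge ck^{\alpha d/2}R_k/n_k$. The displacement to a point of $A_{k+1}$ is $\delta_kL_ke_k+\xi$ with $|\xi|\le k^{O(1)}n_k^{-1/d}L_k$. By Lemma \ref{lem:cov}(e) and (I3),
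\[
\sqrt n\,\|\delta_kL_ke_k+\xi\|_n\le Ck^{\alpha/2}\delta_kk^{3/2}+k^{O(1)}n_k^{-1/d}\le1 .
\]
So the chain moves to $A_{k+1}$ with probability at least $c\bar q_n|A_{k+1}|$. The sum is at least $ck^{\kappa\alpha}R_k|A_{k+1}|\ge ck$.

\medskip\noindent\emph{Type (F4).}
Divide the time after $\rho$ into blocks of $J$ steps. Call a block \emph{good} if it starts at or after $\min\{\sigma,\zeta\}$, or if during it the chain leaves $B_k$ or is in $B_{k,N_k}$ at least $J/8$ times. By Lemma \ref{lem:bridge}, each block is good with conditional probability at least $1/2$, given the past. By the Azuma--Hoeffding inequality, with probability at least $1-Ce^{-k/8}$ there are, for every $i\ge k$, at least $i/4$ good blocks among the first $i$.

On this event, suppose that the first fault occurs at time $n$ and is of type (F4) but not of type (F2). Then $X_n\notin F$, since otherwise (F4) would hold at time $n-1$. So the chain has been in $B_k$ throughout $[\rho,n]$. Also $i=\lfloor(n-\rho)/J\rfloor\ge k$. Each good block among the first $i$ contains at least $J/8$ visits to $B_{k,N_k}$. Thus $v_n\ge iJ/32\ge(n-\rho)/64$, which contradicts (F4).
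\end{proof}

\subsection{Proofs of the Theorems}\label{sec:proofs}

Choose $k_0$ large, depending on $d$, $\theta_0$ and $\varepsilon$, and let
\[
\Gamma=\sum_{l=k_0-d}^{k_0-1}G_l\,e_le_l^T\succeq I .
\]
We construct an unnormalised target for which (a) holds, and for which (b) holds with $S_1=\Gamma$. Normalising it and applying the map $x\mapsto\Gamma^{-1/2}x$ then gives the theorems, by affine equivariance.

\medskip\noindent\emph{Step 1: the density.}
If $\lambda=1/d$, the points $a_k$ converge to a limit $a_\infty\notin E$, and we let $\Omega=\Gamma^{1/2}\mathbb B\setminus\{a_\infty\}$. If $\lambda=0$, then $L_k=1/k$, so $|a_k|\to\infty$ and $|a_k|\le\log k$; we let $\Omega=\R^d$. In both cases $E\subset\Omega$, and each compact subset of $\Omega$ meets only finitely many of the balls $U_k$.

For each cube $Q$ of the construction, choose a smooth function $\chi_Q$ with values in $[0,1]$ that equals one on $Q$. Choose the supports disjoint, compact in $\Omega$, and contained in $U_k$ when $Q\subset E_k$. Let $(\psi_i)$ be a locally finite smooth partition of unity on $\Omega$ with compact supports, and let $g=\sum_ic_i\psi_i$ with $c_i>0$. Define
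\[
\pi=\Big(1-\sum_Q\chi_Q\Big)g+\sum_Q\frac{\pi_0(Q)}{|Q|}\chi_Q .
\]
Then $\pi=\pi_0$ on $E$ and $\{\pi>0\}=\Omega$. The support of each $\psi_i$ and each $\chi_Q$ meets only finitely many $U_k$. By taking the $c_i$ small and the support of each $\chi_Q$ close to $Q$, we can therefore arrange that Assumption \ref{a:target} holds and that
\begin{equation}\label{eq:background}
\pi(\R^d\setminus E)\le\min\{\varepsilon_{k_0},1/k_0\}.
\end{equation}
Decreasing the $c_i$ further, we can also make $g$ smooth on $\R^d$, with $g(x)\le e^{-|x|^2}$.

By Lemma \ref{lem:geometry}(c),(d), $\pi_0$ is integrable, and its maximum on $E_k$ decays faster than exponentially in $k$. If $\lambda=1/d$, it follows that $\pi$ is continuous at $a_\infty$, and it is smooth elsewhere. If $\lambda=0$, then $\pi$ is smooth. In that case $e^{|x|^2}\pi(x)$ is bounded, because $|x|\le1+\log k$ on $U_k$. These properties survive the map $\Gamma^{-1/2}$, which is a contraction.

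If the conclusion of Proposition \ref{prop:stage} holds at every stage from some stage on, then $\mathcal C$ occurs, because $L_k\to0$. Hence, for all large $k\ge k_0$,
\begin{equation}\label{eq:iterate}
\P(\mathcal C)\ge\P(\I_k)\Big(1-C\sum_{j\ge k}j^{-2}\Big).
\end{equation}

\medskip\noindent\emph{Step 2: proof of (a).}
Fix $\theta$ and the initial state. By \eqref{eq:iterate}, it is enough to show that $\P(\I_k)>0$ for all large $k$. Consider the deterministic path $z_2,\dots,z_{t_k}$ with $z_i=a_{k_0}$ for $i\le n_{k_0}$, and $z_i=a_j$ for $n_{j-1}<i\le n_j$ and $k_0<j\le k$. It satisfies (I1).

Let $k-d\le l<k$. Since $a_k-z_i$ is the sum of the vectors $L_je_j$ over those $j\in[k_0,k)$ with $i\le n_j$, Minkowski's inequality gives
\[
H_l(t_k,a_k)^{1/2}\le(e_l^Ts_1e_l)^{1/2}+|m_1|+\sum_{\substack{k_0\le j\le l\\ j\equiv l\ (\mathrm{mod}\ d)}}G_j^{1/2}\le2G_l^{1/2}
\]
for large $k$. Next, apply Lemma \ref{lem:basic}(c) at time $2n_l$ to the index sets $(n_l/2,n_l]$ and $(n_l,2n_l]$. On these sets the path equals $a_l$ and $a_{l+1}$, respectively. We obtain $\|e_l\|_{t_k}^2\le\|e_l\|_{2n_l}^2\le4d/G_l$.

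Thus (I2) and (I3) hold for this path with strict inequality. The quantities in them are continuous functions of the path. So $\I_k$ occurs whenever each $X_i$, $2\le i\le t_k$, lies in a sufficiently small cube below $z_i$. The target is positive on these cubes, and the proposal density is positive everywhere. Each of these finitely many requirements therefore has positive conditional probability given the past, and $\P(\I_k)>0$.

\medskip\noindent\emph{Step 3: proof of (b).}
Let $k=k_0$ and $\theta=\theta_0$. We have $\pi(A_k)=1$. By \eqref{eq:masses}, Lemma \ref{lem:geometry}(d) and \eqref{eq:background}, $\pi(\R^d\setminus A_k)\le C/k$. So $X_1\in A_k$ with probability at least $1-C/k$.

Suppose that $X_1=M_1\in A_k$ and $S_1=\Gamma$. As long as the chain stays in $A_k$ and $n\le t_k$, we have $\Sigma_n\succeq\Gamma$ and $H_l(n,a_k)\le2G_l$ for $k-d\le l<k$. Hence $\I_k$ occurs if the chain stays in $A_k$ until time $t_k$. The bound $\Sigma_n\succeq\Gamma$ also gives
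\[
\sum_{n\le xn_k}\bar q_n\le Cx^\kappa k^\Delta R_k\qquad\text{for all }x>0 .
\]
We use \eqref{eq:upper} to bound the probability of each possible first exit from $A_k$ by time $t_k$.
\begin{itemize}
\item An exit to $B_k$ has probability at most $Ck^{-3\kappa+\Delta}R_k|A_k|k^{-\kappa\beta}=Ck^{1-3\kappa}$.
\item An exit to $\R^d\setminus E$ has probability at most $Ct_k^\kappa\varepsilon_k/h_k\le Ck^{-2}$.
\item An exit to $E\setminus(A_k\cup B_k)$ by time $k^{-\Delta}n_k$ has probability at most $Ck^{-\kappa\Delta+\Delta}R_k|A_k|\le Ck^{-2}$.
\item A later exit to $E\setminus(A_k\cup B_k)$ needs a step of at least $L_k/2$ in coordinate $k$. If $|W_{n+1}|\le k^{3/4}$, the step is at most $k(G_{k-d}/n)^{1/2}\le Ck^{1-\Delta/2}L_k$. So this exit has probability at most $Ct_k\exp(-k^{3/2}/4)$.
\end{itemize}
Altogether $\P(\I_{k_0})\ge1-C/k_0$, and \eqref{eq:iterate} gives $\P(\mathcal C)\ge1-C/k_0$. This is at least $1-\varepsilon$ if $k_0$ is large enough. \qed

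\begin{remark}
Step 2 uses only Assumption \ref{a:target}, which restricts $\pi$ only on $\bigcup_kU_k$. For $\lambda=1/d$ and large $k_0$, this set lies in an arbitrarily small ball. Consequently, up to normalisation, any density on $\R^d$ with $d\ge3$ can be altered inside an arbitrarily small ball so that the algorithm collapses with positive probability from every initial state. The standard Gaussian density is one example.
\end{remark}

\appendix

\section{Mixing on the Bridge}\label{sec:bridge}

We keep the notation of Section \ref{sec:cov}. The proof below freezes the proposal over a short block, as in \cite{rr07}, and bounds the spectral gap of the frozen chain by a standard path argument.

\begin{lemma}\label{lem:bridge}
There is an integer $p$, depending only on $d$, such that the following holds with $J=2k^p$ for all large $k$. On the event that $t_k\le n<\zeta$ and $X_n\in B_k$, the conditional probability given $\F_n$ is at least $1/2$ that, during the next $J$ steps, the chain leaves $B_k$ or is in $B_{k,N_k}$ at least $J/8$ times.
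\end{lemma}

\begin{proof}
We use only (I3) and parts (a)--(d) of Lemma \ref{lem:cov}, whose bounds do not depend on $p$. Write $N=N_k$ and $r=r_k$. Let $\mu$ be the normalised restriction of $\pi_0$ to $B_k$. Its density lies between $(3N)^{-1}r^{-d}$ and $r^{-d}$, and $\mu(B_{k,N})=1/3$. Let $P$ be the Metropolis kernel with target $\mu$ and the fixed proposal covariance $\theta^2S_n$.

\medskip\noindent\emph{The frozen chain.}
We have $t_k\le n\le2n_k$. Lemma \ref{lem:basic}(d), Lemma \ref{lem:cov}(a),(b) and (I3) give $\bar q_nr^d=k^{O(1)}$. By Lemma \ref{lem:cov}(d), the proposal density between points of adjacent cubes is at least $c\bar q_n$.

Let $\nu_i$ be the uniform distribution on $B_{k,i}$. For $f\in L^2(\mu)$, put
\[
\mathcal D(f)=\sum_{i=0}^{N-1}\iint\big(f(x)-f(y)\big)^2\,\nu_i(\ud x)\,\nu_{i+1}(\ud y).
\]
The Dirichlet form of $P$ at $f$ is at least $c\bar q_nr^dN^{-1}\mathcal D(f)$. Draw one point from each $\nu_i$ independently, and apply the Cauchy--Schwarz inequality along these points. This shows that $\int(f-\nu_0f)^2\,\ud\nu_i\le N\mathcal D(f)$ for $i\ge1$. For $i=0$, the same integral is bounded by the first term of $\mathcal D(f)$. Hence $\Var_\mu f\le N\mathcal D(f)$, and $P$ has spectral gap at least $k^{-j}$ for some $j=j(d)$.

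From every point of $B_k$, the kernel $P$ accepts a move with probability at least $c\bar q_nr^d/N$. After increasing $j$, we may therefore assume two more things. The expected time of the first accepted move is at most $k^j$, and the position after that move has density at most $k^j$ with respect to $\mu$. This position is independent of the time of the move.

For a stationary reversible chain with spectral gap at least $k^{-j}$, the average of an indicator over $J/2$ consecutive states has variance at most $4k^j/J$, by the spectral theorem. By Markov's inequality, the frozen chain makes its first move within $J/2$ steps except with probability $2k^j/J$. By Chebyshev's inequality, at least a quarter of the $J/2$ states starting from that move lie in $B_{k,N}$, except with probability $Ck^{2j}/J$. Take $p=2j+1$. Then, from every starting point, the frozen chain is in $B_{k,N}$ at least $J/8$ times during $J$ steps with probability at least $3/4$.

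\medskip\noindent\emph{The adaptive chain.}
From time $n$ on, modify the AM process by rejecting all proposals outside $B_k$. The modified process agrees with the true one until the latter leaves $B_k$. It is therefore enough to show that the modified process is in $B_{k,N}$ at least $J/8$ times with probability at least $1/2$.

For the modified process and $i\ge n$, the mean $M_i$ is a convex combination of $M_n$ and points of $B_k$. So $|X_{i+1}-M_i|\le CL_k$ by Lemma \ref{lem:cov}(c), and $\|X_{i+1}-M_i\|_n^2\le k^{O(1)}/n_k$ by (I3). Consequently
\[
(1-\eta)S_n\preceq S_i\preceq(1+\eta)S_n\quad\text{for }n\le i\le n+J,\qquad\text{where }\eta=k^{O(1)}J/n_k .
\]
The corresponding Gaussian proposals differ by at most $C\eta$ in total variation, and so do the Metropolis kernels. The modified process can thus be coupled with the frozen chain so that they agree for $J$ steps except with probability $CJ\eta$. This is less than $1/4$ for large $k$, because $n_k$ grows faster than every power of $k$.
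\end{proof}

\end{document}
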